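# A short proof of the barrier-top resonance asymptotics for smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bony, Fujiié, Ramond and Zerzeri located the semiclassical resonances generated by a non-degenerate maximum of a smooth potential that is analytic only at infinity. We give a short proof of their theorem. It uses textbook propagation estimates, one energy identity for a differential operator, and compactness. It also determines the multiplicities, which they left open.

## 1. Results

Let $P=-h^2\Delta+V$ on $L^2(\mathbb R^n)$, $n\ge1$, and let $p=|\xi|^2+V(x)$. We make the assumptions of [1].

* **(H1)** $V\in C^\infty(\mathbb R^n;\mathbb R)$ extends holomorphically to $\{|\operatorname{Re}x|>C_0,\ |\operatorname{Im}x|\le\delta|x|\}$ for some $C_0,\delta>0$, and tends to $0$ at infinity there.
* **(H2)** $V(x)=E_0-\frac14\sum_j\lambda_j^2x_j^2+O(|x|^3)$, with $E_0>0$ and $0<\lambda_1\le\dots\le\lambda_n$.
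* **(H3)** The only bounded Hamiltonian trajectory in $p^{-1}(E_0)$ is the point $(0,0)$.

We write the spectral parameter as $z=E_0-ihs$. For $\alpha\in\mathbb N^n$, where $\mathbb N=\{0,1,\dots\}$, and $\mu\in\mathbb C$, put
$$s_\alpha=\sum_j\lambda_j(\alpha_j+\tfrac12),\qquad \Sigma=\{s_\alpha:\alpha\in\mathbb N^n\},\qquad d(\mu)=\#\{\alpha:s_\alpha=\mu\}.$$

**Theorem 1.** *Assume (H1)–(H3).*

*(a) Let $K\subset\mathbb C\setminus\Sigma$ be compact and $\chi\in C_c^\infty(\mathbb R^n)$. There is $M$ such that, for small $h$ and all $s\in K$, $z$ is not a resonance and*
$$\|\chi(P-z)^{-1}\chi\|\le h^{-M}.$$

*(b) Let $\mu\in\Sigma$ and $\varepsilon>0$. For small $h$ there is a resonance with $|s-\mu|<\varepsilon$.*

Take $K=\{|s|\le C,\ \operatorname{dist}(s,\Sigma)\ge\varepsilon\}$ with $\varepsilon$ arbitrary. Then, in $|z-E_0|<Ch$, the resonances and the set $E_0-ih\Sigma$ are within $o(h)$ of each other, and the cut-off resolvent is polynomially bounded at distance at least $\varepsilon h$ from that set. This is the main result of [1] (Theorem 2.1 there) in full.

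**Theorem 2.** *In (b), suppose that the disc $|s-\mu|\le\varepsilon$ contains no other point of $\Sigma$. For small $h$ it contains exactly $d=d(\mu)$ resonances, counted with multiplicity, and they satisfy*
$$z=E_0-ih\mu+O(h^{1+1/d}).$$
*If $d=1$, the resonance has a complete asymptotic expansion in powers of $h$.*

**Previous work.** For globally analytic $V$, the asymptotics with multiplicities are due to Sjöstrand [2] and, under a virial condition, to Briet, Combes and Duclos [3]. Under (H1), the only proof I know is that of [1]. It also gives the expansion for $d=1$, but not the multiplicities. It has three parts:

1. A reduction to a microlocal Cauchy problem, imported from [4, §8].
2. A propagation theorem at the fixed point. Its proof uses two escape functions, a logarithmic weight, the inversion of a pseudodifferential system, and a bootstrap in powers of $h$.
3. The existence of resonances. A WKB wave is sent along a specially chosen incoming trajectory and followed through the fixed point. This relies on the representation formula of [5], on expandible symbols, and on computations from [6, 7].

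**What is new.** The proof of Theorem 1 below uses none of these results. It rests on two observations.

* After removing the outgoing phase from a solution, each derivative of the amplitude has outward flux through small spheres, up to $O(h^\infty)$. Integration by parts then bounds the amplitude in $C^\infty$ *with no loss of powers of $h$*. We can therefore simply let $h\to0$.
* The same estimate allows sources on the outgoing manifold, including the fixed point. We can therefore test the resolvent on $x^\alpha e^{i\varphi/h}$, where $\varphi$ is the outgoing phase, and read off the pole from one Taylor coefficient. This replaces all of part 3.

The exact count in Theorem 2, and its error term for $d>1$, also appear to be new under (H1). Theorem 2 is not needed for Theorem 1.

Three ideas are kept from [1]: differentiating to shift the spectral parameter (related there to [8]), examining the transport equation on Taylor series, and detecting a resonance by a contour integral. The energy estimate is in the spirit of the red-shift estimates for black holes; see [9].

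## 2. Standard tools

We consider families indexed by a sequence $h\to0$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^n)$. We write $\operatorname{WF}$ for the semiclassical wavefront set, including fibre infinity [10, Appendix E].

### Complex distortion

We may assume $\delta\le1$. As $|x|\to\infty$, the holomorphic functions $\kappa\mapsto V((1+\kappa)x)$ tend to $0$ uniformly on $|\kappa|<\delta/2$. By Cauchy's estimates we can choose $R$ so that $\operatorname{supp}\chi\subset\{|x|<R\}$ and
$$|V((1+it)x)|\le E_0/4,\qquad |\operatorname{Im}V((1+it)x)|\le tE_0/4$$
for $|x|\ge R$ and $0\le t\le\delta/4$.

Fix a smooth nondecreasing function $\tau=\tau(|x|)$, independent of $h$, which vanishes exactly for $|x|\le R$ and is constant near infinity. Take it so small that $\tilde\tau:=\tau+|x|\tau'\le\delta/4$.

Let $\tilde P$, with domain $H^2(\mathbb R^n)$, be the distortion of $P$ by $x\mapsto(1+i\tau)x$. Its coefficients are bounded with all their derivatives, and it equals $P$ for $|x|\le R$. By the standard definition of resonances [11; 12, §7], the spectrum of $\tilde P$ near $E_0$ is discrete and consists of the resonances, counted with algebraic multiplicity. Moreover,
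$$\chi(P-z)^{-1}\chi=\chi(\tilde P-z)^{-1}\chi.\tag{1}$$

Splitting $\xi$ into radial and tangential parts, the principal symbol of $\tilde P$ is
$$\tilde p=\frac{\xi_{\rm rad}^2}{(1+i\tilde\tau)^2}+\frac{|\xi_{\rm tan}|^2}{(1+i\tau)^2}+V((1+i\tau)x).$$
For $0\le t\le1/4$, the number $(1+it)^{-2}$ has modulus at most $1$, real part at least $1/2$, and imaginary part at most $-t$. Hence $\operatorname{Re}\tilde p\ge|\xi|^2/2-C$, and for $|x|\ge R$,
$$|\tilde p|\le\tfrac34E_0\ \text{ if }|\xi|^2\le\tfrac12E_0,\qquad \operatorname{Im}\tilde p\le-\tfrac12\tau|\xi|^2\ \text{ if }|\xi|^2\ge\tfrac12E_0.$$
It follows that
$$Z:=\{\tilde p=E_0\}=\{p=E_0,\ |x|\le R\}$$
is compact, and that $\operatorname{Im}\tilde p\le0$ on an open set $W\supset Z$. Also, $\langle\xi\rangle^{-2}|\tilde p-E_0|$ has a positive lower bound outside any neighbourhood of $Z$.

Let $\Phi_t$ be the Hamiltonian flow of $\operatorname{Re}\tilde p$. It agrees with that of $p$ as long as $|x|\le R$. Put
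$$L=\frac ih(\tilde P-E_0),\qquad\text{so that}\qquad\tilde P-z=-ih(L-s).$$

### Ellipticity and propagation

Let $u\in H^2$ and $(L-s)u=f$. The following estimates hold uniformly for bounded $s$.

**(E)** If $q$ is bounded with all its derivatives and vanishes near $Z$, then
$$\|\operatorname{Op}(q)u\|_{H^2_h}\le Ch\|f\|+O(h^\infty)\|u\|.$$
If $u$ is bounded in $L^2$, then $\operatorname{WF}(u)\subset Z\cup\operatorname{WF}(f)$. Both statements come from the usual elliptic parametrix [13, Ch. 4; 10, Theorem E.33].

**(P)** Let $q_0,q_1,q_2\in C_c^\infty(W)$. Suppose that every backward trajectory from $\operatorname{supp}q_0$ reaches $\{q_1\ne0\}$ in finite time without leaving $\{q_2\ne0\}$. Then [10, Theorem E.47]
$$\|\operatorname{Op}(q_0)u\|\le C\|\operatorname{Op}(q_1)u\|+C\|\operatorname{Op}(q_2)f\|+O(h^\infty)\|u\|.$$

### The outgoing phase

By the unstable manifold theorem [14, Ch. 3], there is a smooth real function $\varphi$ near $0$ with
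$$|\nabla\varphi|^2+V=E_0,\qquad\varphi(x)=\tfrac14\sum_j\lambda_jx_j^2+O(|x|^3).$$
There is also a neighbourhood $U$ of $(0,0)$ such that every point whose backward trajectory stays in $U$ lies on the graph of $\nabla\varphi$.

Set $c=\lambda_1/2$. On a small ball $B=\{|x|<r\}$, with $r<R$, we have
$$2\varphi''\ge cI,\qquad\text{hence}\qquad 2x\cdot\nabla\varphi\ge c|x|^2.\tag{2}$$
Define the *amplitude* of $u$ by $u^\flat=e^{-i\varphi/h}u|_B$. The eikonal equation gives the exact identity
$$(Lu)^\flat=(T-ih\Delta)u^\flat,\qquad T=2\nabla\varphi\cdot\nabla+\Delta\varphi.\tag{3}$$

## 3. Reduction to the ball

Consider the compact set
$$\Gamma=\{\rho:\Phi_t(\rho)\in Z\text{ for all }t\le0\}.$$

**Lemma 3.** *As $t\to+\infty$, $\Phi_{-t}\to(0,0)$ uniformly on $\Gamma$. If $r$ is small, the part of $\Gamma$ over $B$ is the graph of $\nabla\varphi|_B$.*

*Proof.* The compact sets $\Phi_{-t}(\Gamma)$ decrease with $t$. A point in their intersection has its whole trajectory in $Z$, so it is $(0,0)$ by (H3). This proves the first claim.

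Choose $t_0$ with $\Phi_{-t}(\Gamma)\subset U$ for $t\ge t_0$. If $(x,\xi)\in\Gamma$ and $x$ is small, then so is $\xi$, since $|\xi|^2=E_0-V(x)$. By continuity, $\Phi_{-t}(x,\xi)\in U$ for $0\le t\le t_0$ as well. Hence $\xi=\nabla\varphi(x)$.

Conversely, the graph lies in $Z$. The flow on it projects to the flow of $2\nabla\varphi$, which preserves $B$ in negative time by (2). ∎

Fix such an $r$, and let $B'=\{|x|<r/2\}$.

**Lemma 4.** *Let $u\in H^2$ and $(L-s)u=f$, with $s$ bounded. For small $h$,*
$$\|u\|\le C\|f\|+C\|u^\flat\|_{L^2(B')}.\tag{4}$$
*If $u$ is bounded in $L^2$ and $\operatorname{WF}(f)\subset\Gamma$, then $\operatorname{WF}(u)\subset\Gamma$.*

*Proof.* Let $\rho\in Z\setminus\Gamma$. Up to its first exit time from $Z$, the backward trajectory of $\rho$ lies in $Z\setminus\Gamma$. We can prolong it slightly, within the open set $W\setminus\Gamma$, to end outside $Z$. So (P) applies to every $q_0$ supported close to $\rho$, with $q_1$ supported off $Z$ and $q_2$ supported off $\Gamma$.

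Under the hypotheses of the last assertion, (E) gives $\operatorname{WF}(u)\subset Z$. The right side of (P) is then $O(h^\infty)$, so $\rho\notin\operatorname{WF}(u)$. This proves that assertion.

If $\rho\in\Gamma$, Lemma 3 shows that (P) applies near $\rho$ with $q_1$ supported over $B'$. Cover $Z$ by finitely many neighbourhoods of these two kinds. A partition of unity and (E) give (4) with an additional term $O(h^\infty)\|u\|$, which we absorb. ∎

## 4. The energy estimate

Call a family $u$ *regular* if it is bounded in $L^2$, $\operatorname{WF}(u)\subset\Gamma$, and $u^\flat$ is bounded in $C^\infty(B)$. The last condition means that each derivative is bounded on each compact subset of $B$, uniformly in $h$.

**Proposition 5.** *Let $u\in H^2$ and $(L-s)u=f$. If $s$ and $\|u\|$ are bounded and $f$ is regular, then $u$ is regular.*

*Proof.* Lemma 4 gives $\operatorname{WF}(u)\subset\Gamma$. By elliptic regularity, $a=u^\flat$ is smooth for each $h$. Multiplication by $e^{-i\varphi/h}$ translates wavefront sets by $-\nabla\varphi$, so Lemma 3 gives
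$$\operatorname{WF}(a)\subset\{\xi=0\}.\tag{5}$$

*Weights.* Fix $r'\in[r/2,r)$. Choose a real $\eta\in C_c^\infty((r',r))$ with $\int t\eta(t)^2dt=1$, and put
$$\zeta(x)=\int_{|x|}^\infty t\eta(t)^2\,dt,\qquad N_k^2=\int\zeta^{2k+1}|\nabla^ka|^2\,dx.$$
Here $\nabla^ka$ is the tensor of all derivatives $\partial_{j_1}\cdots\partial_{j_k}a$. The function $\zeta\in C_c^\infty(B;[0,1])$ equals $1$ for $|x|\le r'$. We know that $N_0=O(1)$. By Sobolev embedding, it suffices to prove $N_m=O(1)$ for all large $m$.

For $k\ge1$, one integration by parts gives $N_k^2\le CN_{k-1}(N_k+N_{k+1})$. Hence $N_k\le\epsilon N_{k+1}+C_\epsilon N_{k-1}$ for every $\epsilon>0$. By induction on $m$,
$$N_0+\dots+N_{m-1}\le\epsilon N_m+C_{m,\epsilon}N_0.\tag{6}$$

*The differentiated equation.* Fix $m$ with $mc\ge\sup|s|+1$, and let $b=\nabla^ma$. Differentiating (3) gives
$$(T-ih\Delta)b+(Q-s)b=\nabla^mf^\flat+\sum_{k<m}O(|\nabla^ka|)$$
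on $\operatorname{supp}\zeta$, uniformly in $h$. Here $Q$ is the sum of $m$ copies of the matrix $2\varphi''(x)$, one acting on each index of $b$. Thus $Q\ge mcI$ by (2). Multiply by $\zeta^{2m+1}\bar b$, integrate, and take real parts:
$$J+N_m^2\le CN_m(1+N_0+\dots+N_{m-1}),\tag{7}$$
where
$$J=\operatorname{Re}\int\zeta^{2m+1}\,\bar b\cdot(T-ih\Delta)b\,dx.$$

*The flux is outward.* We claim that $J\ge-O(h^\infty)$. Summing over the components of $b$, we have
$$\operatorname{Re}\big(\bar b\cdot(T-ih\Delta)b\big)=\operatorname{div}\big(|b|^2\nabla\varphi+h\operatorname{Im}(\bar b\,\nabla b)\big).$$
The weight was chosen so that
$$\nabla(\zeta^{2m+1})=-\omega^2x,\qquad\omega=\sqrt{2m+1}\,\zeta^m\eta(|x|)\in C_c^\infty(B).$$
Put $w=\omega b$. Since $\omega$ is real, $\omega^2\operatorname{Im}(\bar b\,\nabla b)=\operatorname{Im}(\bar w\,\nabla w)$. Integrate by parts, and use (2) and $r/2\le|x|\le r$ on $\operatorname{supp}w$:
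$$J=\int x\cdot\big(|w|^2\nabla\varphi+h\operatorname{Im}(\bar w\,\nabla w)\big)dx\ \ge\ \frac{cr^2}{8}\|w\|^2-r\|w\|\,\|h\nabla w\|.$$

The function $w$ has fixed compact support and, by (5), wavefront set in $\{\xi=0\}$. Its semiclassical Fourier transform is therefore $O(h^\infty\langle\xi\rangle^{-\infty})$ for $|\xi|\ge cr/16$. Plancherel's theorem gives
$$\|h\nabla w\|\le\frac{cr}{16}\|w\|+O(h^\infty).$$
Thus $J\ge\frac{cr^2}{16}\|w\|^2-O(h^\infty)\|w\|\ge-O(h^\infty)$, as claimed.

Now insert (6) into (7) with $\epsilon$ small. We get $N_m^2\le\frac12N_m^2+CN_m+O(h^\infty)$, so $N_m=O(1)$. ∎

## 5. Proof of Theorem 1

We have $T=\sum_j\lambda_j(x_j\partial_j+\frac12)+O(|x|^2)\cdot\nabla+O(|x|)$. So $T$ is triangular on Taylor series: for some constants $c_{\beta\gamma}$,
$$\partial^\beta(Ta)(0)=s_\beta\,\partial^\beta a(0)+\sum_{|\gamma|<|\beta|}c_{\beta\gamma}\,\partial^\gamma a(0).\tag{8}$$

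**Lemma 6.** *For $\mu\in\mathbb C$ and $k\ge1$, the kernel of $(T-\mu)^k$ on $C^\infty(B)$ has dimension at most $d(\mu)$. In particular, $T-\mu$ is injective if $\mu\notin\Sigma$.*

*Proof.* Suppose that $(T-\mu)^ka=0$ and that $\partial^\beta a(0)=0$ whenever $s_\beta=\mu$. It suffices to show that $a=0$. By (8) and induction on $|\beta|$, all derivatives of $a$ vanish at $0$.

First let $k=1$. Solve $\dot x=-2\nabla\varphi(x)$ from any $x(0)\in B$. By (2), $|x(t)|\le re^{-ct}$, so $a(x(t))$ decays faster than any exponential. Since $\frac d{dt}a(x(t))=(\Delta\varphi-\mu)a(x(t))$, we obtain
$$|a(x(0))|\le e^{Ct}|a(x(t))|\longrightarrow0.$$
For $k>1$, the same argument shows that $(T-\mu)^{k-1}a=0$, since this function also vanishes to infinite order at $0$. We conclude by induction. ∎

**Lemma 7.** *Let $K\subset\mathbb C\setminus\Sigma$ be compact. There is no family $s\in K$, $u\in H^2$ with $\|u\|=1$ such that $(L-s)u$ is regular and tends to $0$ in $L^2$.*

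*Proof.* Such a $u$ is regular by Proposition 5. By Ascoli's theorem, along a subsequence $s\to\mu\in K$ and $u^\flat\to a$ in $C^\infty(B)$. Passing to the limit in (3) gives $(T-\mu)a=0$, so $a=0$ by Lemma 6. Then (4) gives $\|u\|\to0$, a contradiction. ∎

**Proof of (a).** We claim that, for some $M$ and all small $h$,
$$\|(L-s)u\|\ge h^M\|u\|\qquad(s\in K,\ u\in H^2).$$
Otherwise there is a family with $s\in K$, $\|u\|=1$ and $\|(L-s)u\|=O(h^\infty)$.

Take $\psi\in C_c^\infty(\mathbb R^n)$ with $\psi(\xi)=1$ near $Z$, and set $v=\psi(hD)u$. By (E), $u-v=O(h^\infty)$ in $H^2$. So $\|v\|\to1$ and $(L-s)v=O(h^\infty)$ in $L^2$. Because of the frequency cut-off, we also have $(L-s)v=O(h^{-k-1})$ in every $H^k$. By interpolation, $(L-s)v$ is $O(h^\infty)$ in every $H^k$, hence regular. Then $v/\|v\|$ contradicts Lemma 7.

This proves the claim. Since the spectrum is discrete, $L-s$ is invertible and $\|(\tilde P-z)^{-1}\|\le h^{-M-1}$. By (1), part (a) follows after increasing $M$. ∎

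**Proof of (b).** Shrink $\varepsilon$ so that the disc $|s-\mu|\le\varepsilon$ meets $\Sigma$ only at $\mu$, and let $\mathcal C$ be its boundary. By (a), the spectral projection
$$\Pi=\frac1{2\pi i}\oint_{\mathcal C}(s-L)^{-1}ds$$
is defined for small $h$. We must show that $\Pi\ne0$.

Fix $\zeta\in C_c^\infty(B)$ equal to $1$ near $0$. For $\alpha$ with $s_\alpha=\mu$ and $s\in\mathcal C$, put
$$f_\alpha=\zeta(x)\frac{x^\alpha}{\alpha!}e^{i\varphi/h},\qquad u=(s-L)^{-1}f_\alpha.$$
The family $f_\alpha$ is regular by Lemma 3. As $h\to0$, $\|u\|$ is bounded uniformly on $\mathcal C$, since otherwise $u/\|u\|$ would contradict Lemma 7 along a sequence. Proposition 5, applied to arbitrary sequences $s(h)\in\mathcal C$, shows that $u^\flat$ is bounded in $C^\infty(B)$ uniformly on $\mathcal C$.

Write $\ell_\beta(u)=\partial^\beta u^\flat(0)$. By (3) and (8),
$$(s-s_\beta)\ell_\beta(u)=\delta_{\alpha\beta}+\sum_{|\gamma|<|\beta|}c_{\beta\gamma}\ell_\gamma(u)-ih\sum_j\ell_{\beta+2e_j}(u).\tag{9}$$
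The last term is $O(h)$. Induction on $|\beta|$ gives, uniformly on $\mathcal C$,
$$\ell_\beta(u)=\frac{\delta_{\alpha\beta}}{s-\mu}+O(h)\qquad(|\beta|\le|\alpha|).$$
For fixed $h$, the map $s\mapsto u^\flat$ is continuous into $C^\infty(B)$ by elliptic regularity. We may therefore integrate over $\mathcal C$:
$$\ell_\beta(\Pi f_\alpha)=\delta_{\alpha\beta}+O(h)\qquad(|\beta|\le|\alpha|).\tag{10}$$
Taking $\beta=\alpha$ shows that $\Pi\ne0$. This completes the proof of Theorem 1. ∎

## 6. Multiplicities: proof of Theorem 2

**Lower bound.** Let $\alpha,\beta$ range over the $d$ multi-indices with $s_\alpha=s_\beta=\mu$, ordered by length. The matrix $G_0=(\ell_\beta(\Pi f_\alpha))_{\beta,\alpha}$ is bounded. By (10), it is triangular with unit diagonal up to $O(h)$. So $\det G_0=1+O(h)$, the $\Pi f_\alpha$ are linearly independent, and $\operatorname{rank}\Pi\ge d$.

**Upper bound.** Suppose that $\operatorname{rank}\Pi\ge k$ along a sequence $h\to0$, with $k$ fixed. Triangularizing $L$ on the range of $\Pi$ gives subspaces $0=F_0\subset\dots\subset F_k$ with
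$$\dim F_j=j,\qquad(L-\sigma_j)F_j\subset F_{j-1}.$$
The eigenvalues $\sigma_j$ tend to $\mu$ by Theorem 1(a). We prove the following by induction on $j$, the case $j=0$ being trivial.

*Claim.* Along any subsequence, every $L^2$-bounded family $v\in F_j$ is regular. If in addition $v^\flat\to0$ in $\mathcal D'(B)$, then $\|v\|\to0$.

Let $v\in F_j$ be bounded, and put $f=(L-\sigma_j)v\in F_{j-1}$. By (3), $f^\flat$ is bounded in $\mathcal D'(B)$. If $\|f\|\to\infty$ along a subsequence, then $f/\|f\|$ violates the claim for $j-1$. So $f$ is bounded, hence regular, and $v$ is regular by Proposition 5.

Suppose also that $v^\flat\to0$ in $\mathcal D'(B)$. Then $f^\flat\to0$ there by (3), so $\|f\|\to0$ by induction. By Ascoli's theorem, $v^\flat\to0$ in $C^\infty(B)$. Now (4) gives $\|v\|\to0$, which proves the claim.

Take an orthonormal basis of $F_k$. Along a subsequence its amplitudes converge in $C^\infty(B)$ to functions $a_1,\dots,a_k$, which are linearly independent by the claim. Since $\prod_j(L-\sigma_j)$ vanishes on $F_k$, (3) gives $(T-\mu)^ka_i=0$. Lemma 6 yields $k\le d$. Hence $\operatorname{rank}\Pi=d$ for small $h$.

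**Error term.** The $\Pi f_\alpha$ thus form a basis of the range of $\Pi$. In this basis $L$ has matrix $G_0^{-1}G_1$, where
$$(G_\nu)_{\beta\alpha}=\frac1{2\pi i}\oint_{\mathcal C}s^\nu\,\ell_\beta\big((s-L)^{-1}f_\alpha\big)\,ds,\qquad\nu=0,1.$$
In (9), argue by induction on the order in $h$ and, at each order, on $|\beta|$. This shows that every $\ell_\beta(u)$ has a complete expansion in powers of $h$, uniformly on $\mathcal C$. Hence so does $G_0^{-1}G_1$, which proves the assertion for $d=1$.

In general, all eigenvalues of $G_0^{-1}G_1$ tend to $\mu$. Its characteristic polynomial is therefore $(s-\mu)^d+O(h)$, coefficient by coefficient. Its roots are $\mu+O(h^{1/d})$, as required. ∎
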